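\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\1}{\mathbf 1}
\newcommand{\lb}{\underline b}
\newcommand{\ub}{\overline b}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Quantization of edge currents between two discs]{Quantization of edge currents between two discs in an arbitrary magnetic field}
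\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the edge conductance of a planar Schr\"odinger operator whose magnetic field is known only on two discs of radius $R$. We prove that the current passing between the centres of the discs is quantized up to an error $O(R^{-\infty})$, uniformly in the distance between the discs and in the fields outside them. On the discs, two-sided bounds on the field suffice, and we find the optimal energy windows in terms of these bounds. For constant fields we compute the conductance at all energies, Landau levels included, and one of the fields may vanish. We then show that the conductance across a whole line is exactly quantized as soon as two insulating phases fill channels of logarithmically growing width. For a constant field $b$, the critical half-width for the current operator to be trace class is $2\sqrt{\log|x|/|b|}$.
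\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Halperin \cite{Ha} related the integer quantum Hall effect to currents flowing along the boundary of the sample. The quantization of the associated edge conductance was proved in \cite{SBKR,EG,KS,CG} for energies in a spectral gap, and mobility gaps were treated in \cite{EGS,Ta}. Dombrowski, Germinet and Raikov \cite{DGR} replaced the boundary by a purely magnetic interface of Iwatsuka type \cite{I2}. Their field depends only on $x$, is monotone, and has non zero limits $B_\pm$ as $x\to\pm\infty$. At energies lying in the $n_\pm$-th Landau gap of $B_\pm$, their main theorem \cite[Theorem~2.2]{DGR} gives the conductance across the line $y=0$ as
\begin{equation}\label{dgr}
\sigma_e=(\sign B_-)\,n_--(\sign B_+)\,n_+ .
\end{equation}
They also showed that this value survives magnetic perturbations supported in a vertical strip.

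Formula \eqref{dgr} has since been extended in several directions. Lattice interfaces were studied in \cite{KSV,DG}, and networks of them in \cite{PO}. Curved edges were treated by coarse index theory in \cite{LT}. On the lattice, Drouot and Zhu \cite{DZ2} allow any interface which separates from the measuring curve at a polynomial rate. In the continuum, the most general result we know is that of Bal \cite{Ba}. It covers differential systems of any order with smooth bounded fields, provided the coefficients and the field are constant outside a strip and the energy is in a gap of both bulks. In all these works the bulk phases fill unbounded regions. Drouot and Zhu \cite{DZ1} showed on the lattice that arbitrarily large discs of two distinct phases force the gap to fill with spectrum; that result concerns the spectrum and not the current.

In this article we show that the quantization of the current needs only two discs. Let the field be that of a bulk phase on each of two discs of radius $R$. Elsewhere, let the magnetic potential be any element of $L^2_{\rm loc}$, and the electric potential any non negative element of $L^1_{\rm loc}$. Then the conductance across any path joining the centres differs from its quantized value by $O(R^{-m})$ for every $m$ (Theorem~\ref{thmdiscs}). The constant depends neither on the operator nor on the length of the path. The same theorem covers two situations without a gap: constant fields at energies which include Landau levels, and regions with no magnetic field.

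Secondly, the field need not be constant, monotone or continuous on the discs. If $\lb\le B\le\ub$ there, the $n$-th Landau gap is replaced by $](2n-1)\ub,(2n+1)\lb[$, and \eqref{dgr} remains valid (Theorem~\ref{thmpinch} and Corollary~\ref{cordiscs}). These windows cannot be enlarged.

Thirdly, we return to the conductance across the whole line $y=0$. It exists and is exactly quantized, on every Borel set of energies in the gap, if the insulating phases fill two channels $|y|<c\log|x|$ with $c$ large enough (Theorem~\ref{thmchannel}). For a constant field $b$ it suffices that they fill $|y|<c\sqrt{\log|x|/|b|}$ with $c>2$, and the constant $2$ is optimal (Theorem~\ref{thmsharp}). Under the same hypotheses the conductance bounds from below the multiplicity of the absolutely continuous spectrum. Absolutely continuous spectrum of topological origin was obtained for half-planes in \cite{BW}, for regions containing parabolas in \cite{DSZ}, and, with the multiplicity bound, for half-planes in a mobility gap in \cite{BY}. We consider only scalar Schr\"odinger operators, and we do not treat mobility gaps.

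Our main tool is a local magnetization, that is, a stream function for the equilibrium current. Its role is familiar in physics; see \cite{St}, \cite[Appendix~D]{Ki} and the recent papers \cite{Da,VFLV}. The equality of edge current and bulk magnetization was proved in \cite{CMT} for ergodic operators in a half-plane, and in \cite{LMTW} for lattice fermions. What we add is a construction for every magnetic Schr\"odinger operator, with a locality estimate whose constants do not depend on the operator. It combines finite propagation speed, used as in \cite{CGT}, with a cut-and-paste argument (Lemma~\ref{lemsurgery}).

The spectral gaps for $\lb\le B\le\ub$ are due to Iwatsuka \cite{I2} when $B$ depends on one variable. For regular two-dimensional fields, Erd\H os and Hasler \cite{EH} obtained them up to an error term in a strong field regime. Our proof adapts the commutation argument which Iwatsuka \cite{I1} used for asymptotically constant fields.

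The results are stated in Section~\ref{secresults}. Section~\ref{secmagn} constructs the magnetization and proves the two-disc estimate. Section~\ref{secchannel} deals with narrow channels and with integrality. In Section~\ref{secbulk} we compute the contribution of constant and of bounded fields, and Section~\ref{secsharp} contains the examples showing optimality. The Appendix collects the standard facts and trace estimates that we need.

\section{Definitions and Results}\label{secresults}

\subsection{Edge conductance}

Let $A\in L^2_{\rm loc}(\R^2;\R^2)$ and $0\le V\in L^1_{\rm loc}(\R^2)$, and put $\Pi=-i\nabla-A$. By a \emph{Hamiltonian} we mean any operator $H=H(A,V)$ in $L^2(\R^2)$ associated with the form $\|\Pi u\|^2+\|V^{1/2}u\|^2$ on its maximal domain. Its magnetic field is the distribution $B=\curl A=\partial_xA_2-\partial_yA_1$. For $b\neq0$, the Landau Hamiltonian $H_b=H((0,bx),0)$ has spectrum $\{\Lambda_j\}_{j\ge0}$, where $\Lambda_j=(2j+1)|b|$.

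We write $E_H(\cdot)$ for the spectral projections of $H$, $D(p,R)$ for the open disc with centre $p$ and radius $R$, and $\T_1$ for the trace class. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

Throughout, $I$ is a compact interval, and $g$ is a smooth function decreasing from $1$ to $0$ with $\supp g'\subset I$. We also fix a smooth function $\chi$ increasing from $0$ to $1$ with $\supp\chi'\subset[-\frac14,\frac14]$. As an operator, $\chi$ is multiplication by $\chi(y)$. Set
\[
J=i[H,\chi]=2\chi'\Pi_2-i\chi'',\qquad \sigma_e(H)=-2\pi\tr\big(Jg'(H)\big),
\]
the latter when $Jg'(H)\in\T_1$. This is the edge conductance of \cite{DGR}, written with the adjoint operator. We need its analogue for a path of finite length.

\begin{definition}
A \emph{probe} from $p_-\in\R^2$ to $p_+\in\R^2$ is a vector field $a\in C_0^\infty(\R^2;\R^2)$ such that
\[
\curl a=\rho_--\rho_+,\qquad \rho_\pm\in C_0^\infty(D(p_\pm,1);\R),\qquad \int\rho_\pm=1 .
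\]
The conductance measured by $a$ is
\[
\sigma_e(H;a)=-4\pi\operatorname{Re}\tr\big(a\cdot\Pi\,g'(H)\big).
\]
\end{definition}

This trace always exists, by Lemma~\ref{lemtrace}. One obtains a probe by mollifying the normal line element of any path from $p_-$ to $p_+$. For the segment from $(x_-,0)$ to $(x_+,0)$ we use
\begin{equation}\label{segment}
a_{x_-,x_+}=(0,\theta(x)\chi'(y)),\qquad \theta(x)=\chi(x-x_-)-\chi(x-x_+).
\end{equation}
Then $\sigma_e(H;a_{x_-,x_+})=-2\pi\operatorname{Re}\tr(\theta Jg'(H))$. If $JE_H(I)\in\T_1$, the number $\sigma_e(H)$ is real because $J$ is symmetric, and
\begin{equation}\label{limit}
\sigma_e(H)=\lim_{X\to\infty}\sigma_e(H;a_{-X,X}).
\end{equation}

\subsection{Quantization between two discs}

\begin{definition}
Two Hamiltonians \emph{agree} on an open set if their magnetic fields and their electric potentials coincide there. A \emph{bulk Hamiltonian} is a Hamiltonian $\tilde H$ of one of the following kinds:
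\begin{itemize}
\item[(i)] an \emph{insulator}, meaning that $\sigma(\tilde H)\cap I=\emptyset$;
\item[(ii)] a \emph{field-free} Hamiltonian $H(0,V)$;
\item[(iii)] a Landau Hamiltonian $H_b$.
\end{itemize}
In cases (ii) and (iii), $I$ may meet the spectrum.
\end{definition}

\begin{theorem}\label{thmdiscs}
To each bulk Hamiltonian $\tilde H$ one can attach a real number $\nu(\tilde H)$ with the following property. Let $H$ be any Hamiltonian which agrees with bulk Hamiltonians $H_\pm$ on $D(p_\pm,R)$, where $R\ge1$. Then, for every probe $a$ from $p_-$ to $p_+$ and every $m\ge1$,
\begin{equation}\label{main}
\big|\sigma_e(H;a)-\big(\nu(H_-)-\nu(H_+)\big)\big|\le C\big(\|\rho_-\|_\infty+\|\rho_+\|_\infty\big)R^{-m},
\end{equation}
where $C$ depends only on $m$ and $g$. Moreover:
\begin{itemize}
\item[(i)] if $\tilde H$ is an insulator, $\nu(\tilde H)$ is an integer independent of $g$;
\item[(ii)] if $\tilde H$ is field-free, $\nu(\tilde H)=0$;
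\item[(iii)] for the Landau Hamiltonian,
\begin{equation}\label{landau}
\nu(H_b)=(\sign b)\sum_{j\ge0}\big(g(\Lambda_j)+\Lambda_jg'(\Lambda_j)\big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Nothing is assumed about the region between the discs. It may contain interfaces of any shape, junctions, or unbounded fields. The right side of \eqref{landau} is the derivative in $b$ of $2\pi$ times the trace per unit area of $g(H_b)$, in accordance with \cite{St,CMT}. It equals $(\sign b)\,n$ when $I$ lies in the $n$-th Landau gap.
\end{remark}

\subsection{Non constant magnetic fields}

For $0<\lb\le\ub<\infty$ set
\[
\G_0(\lb,\ub)=\,]-\infty,\lb[,\qquad \G_n(\lb,\ub)=\,](2n-1)\ub,(2n+1)\lb[\quad(n\ge1).
\]
An interval $]\alpha,\beta[$ with $\alpha\ge\beta$ is empty.

\begin{theorem}\label{thmpinch}
Let $\tilde H=H(A,0)$ have a field satisfying $\lb\le sB\le\ub$ a.e.\ on $\R^2$, where $s\in\{-1,1\}$. Then $\sigma(\tilde H)\cap\G_n(\lb,\ub)=\emptyset$ for all $n\ge0$. If $I\subset\G_n(\lb,\ub)$, then $\nu(\tilde H)=sn$.
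\end{theorem}

In the corollaries below we fix signs $s_\pm$, bounds $0<\lb_\pm\le\ub_\pm$ and integers $n_\pm\ge0$. We say that \emph{$(P_\pm)$ holds on an open set} if $I\subset\G_{n_\pm}(\lb_\pm,\ub_\pm)$ and, on that set,
\[
V=0,\qquad \lb_\pm\le s_\pm B\le\ub_\pm .
\]
Extend $B$ from that set to $\R^2$ by the constant $s_\pm\lb_\pm$. By Theorem~\ref{thmpinch} the result is the field of an insulator with $\nu=s_\pm n_\pm$. Theorem~\ref{thmdiscs} therefore gives the following.

\begin{corollary}\label{cordiscs}
If $(P_\pm)$ holds on $D(p_\pm,R)$, then
\[
\sigma_e(H;a)=s_-n_--s_+n_++O(R^{-m})
\]
for every $m$, with the error bound \eqref{main}. If $(P_-)$ holds on $D(p_-,R)$ and $B=0$ on $D(p_+,R)$, then $\sigma_e(H;a)=s_-n_-+O(R^{-m})$.
\end{corollary}

\begin{remark}
The windows are optimal. Their union is the complement of the bands $[(2j+1)\lb,(2j+1)\ub]$, $j\ge0$. Let $\lambda$ be interior to the $j$-th band. Constant fields slightly above and slightly below $\lambda/(2j+1)$ lie in $[\lb,\ub]$, and on a small interval around $\lambda$ they give $\nu=j$ and $\nu=j+1$ respectively. So the bounds on $B$ do not determine the conductance near $\lambda$.
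\end{remark}

\subsection{Exact quantization in narrow channels}

Let $H_\pm$ be insulators, and let $0<\delta\le\dist(I,\sigma(H_-)\cup\sigma(H_+))$. Given a Hamiltonian $H$ and $\pm x>0$, define the half-width of the channel by
\[
w(x)=\sup\{R\ge0:\ H\text{ agrees with }H_\pm\text{ on }D((x,0),R)\}.
\]
By \eqref{main}, $\sigma_e(H;a_{-X,X})\to\nu(H_-)-\nu(H_+)$ whenever $w(x)\to\infty$ as $|x|\to\infty$, however slowly. The existence of $\sigma_e(H)$ itself requires a rate.

\begin{theorem}\label{thmchannel}
There is $c_0<\infty$, depending only on $I$ and $\delta$, with the following property. Assume that for each sign, either
\begin{equation}\label{logcond}
\liminf_{x\to\pm\infty}\frac{w(x)}{\log|x|}>c_0,
\end{equation}
or
\begin{equation}\label{sqrtcond}
H_\pm=H_{b_\pm}\quad\text{and}\quad\liminf_{x\to\pm\infty}\frac{|b_\pm|\,w(x)^2}{\log|x|}>4 .
\end{equation}
Put $N=\nu(H_-)-\nu(H_+)$. Then $JE_H(I)\in\T_1$, $\sigma_e(H)=N$, and
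\begin{equation}\label{borel}
2\pi\tr\big(JE_H(\Omega)\big)=N|\Omega|\qquad\text{for every Borel set }\Omega\subset I .
\end{equation}
The absolutely continuous spectrum of $H$ has multiplicity at least $|N|$ at almost every point of $I$.
\end{theorem}

\begin{corollary}\label{corchannel}
If $(P_\pm)$ holds on $\{\pm x>x_0,\ |y|<c\log|x|\}$ for some $x_0\ge1$, and $c$ is large enough in terms of $I,\lb_\pm,\ub_\pm$, then $\sigma_e(H)=s_-n_--s_+n_+$.
\end{corollary}

A field $B(x)$ with limits $B_\pm\ne0$ satisfies these bounds on two half-planes, with $\lb_\pm$ and $\ub_\pm$ as close to $|B_\pm|$ as we like. So Corollary~\ref{corchannel} contains \eqref{dgr}, together with its stability under perturbations in a strip. Our last result shows that the constant in \eqref{sqrtcond} and the order of growth in \eqref{logcond} cannot be lowered.

\begin{theorem}\label{thmsharp}
Fix $g$, and consider either of the following cases:
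\begin{itemize}
\item[(i)] $H_\pm=H_b$ with $b>0$, $I\subset\G_n(b,b)$ with $n\ge1$, and $\ell(x)=\sqrt{(c/b)\log x}$ with $0<c<4$;
\item[(ii)] $H_\pm=-\Delta+v$ with $v>0$, $I\subset\,]0,v[$, and $\ell(x)=v^{-1/2}\log x$.
\end{itemize}
Then there is a Hamiltonian $H$ with bounded $B$ and $V$ such that $w(x)\ge\ell(|x|)$ for large $|x|$, but $Jg'(H)\notin\T_1$. In case {\rm(i)} one can take $V=0$.
\end{theorem}

This optimality concerns the trace class property. We make no such claim for the absolutely continuous spectrum.

\section{Local magnetization}\label{secmagn}

\subsection{Proof of the two-disc estimate}

Let $f$ be a real Borel function with $\|f\|_*:=\sup_{\lambda\ge0}(1+\lambda)^3|f(\lambda)|<\infty$. The current in the state $f(H)$ is the functional
\[
\cJ_f^H(a)=2\operatorname{Re}\tr\big(a\cdot\Pi f(H)\big),\qquad a\in C_0^\infty(\R^2;\R^2).
\]
Thus $\sigma_e(H;a)=-2\pi\cJ^H_{g'}(a)$.

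\begin{proposition}\label{propM}
Let $f\in C_0^\infty(\R;\R)$. For every Hamiltonian $H$ there is a linear functional $\cM_f^H$ on $C_0^\infty(\R^2;\R)$ with the following properties.
\begin{itemize}
\item[(i)] $\cJ_f^H(a)=\cM_f^H(\curl a)$ for all $a\in C_0^\infty(\R^2;\R^2)$.
\item[(ii)] If $\rho\in C_0^\infty(D(p,1);\R)$, then $|\cM_f^H(\rho)|\le C_f\|\rho\|_\infty$. If moreover $H$ and $H'$ agree on $D(p,R)$, $R\ge1$, then for every $m$
\[
|\cM_f^H(\rho)-\cM_f^{H'}(\rho)|\le C_{f,m}\|\rho\|_\infty R^{-m}.
\]
\item[(iii)] $\cM_f^H(\rho)$ is unchanged when $A$, $V$ and $\rho$ are translated together, and changes sign when $A$ is replaced by $-A$.
\end{itemize}
\end{proposition}

We first draw the consequences of this proposition, and prove it afterwards.

\begin{proof}[Proof of \eqref{main} and of Theorem~\ref{thmdiscs}(ii)]
We claim that for each bulk Hamiltonian there is a number $\nu(\tilde H)$ such that
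\begin{equation}\label{defnu}
-2\pi\cM_{g'}^{\tilde H}(\rho)=\nu(\tilde H)\int\rho\qquad\text{for all }\rho .
\end{equation}
For an insulator, $g'(\tilde H)=0$. Every test function of integral zero is the curl of a compactly supported smooth field, so $\cM_{g'}^{\tilde H}$ vanishes on it by (i). This gives \eqref{defnu}. For a field-free Hamiltonian, $\cM^{\tilde H}_{g'}=0$ by (iii), and $\nu=0$. Finally, $H_b$ agrees with each of its translates on all discs. By (ii) and (iii), $\cM^{H_b}_{g'}$ is a translation invariant Radon measure, hence a multiple of Lebesgue measure.

By (i), $\sigma_e(H;a)=-2\pi\cM^H_{g'}(\rho_-)+2\pi\cM^H_{g'}(\rho_+)$. We use (ii) to replace $H$ by $H_-$ in the first term and by $H_+$ in the second. Then \eqref{defnu} gives \eqref{main}.
\end{proof}

We record two further consequences. By (ii) and \eqref{defnu},
\begin{equation}\label{glue}
\nu(\tilde H)=\nu(\tilde H')\quad\text{if $\tilde H$ and $\tilde H'$ agree on arbitrarily large discs.}
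\end{equation}
Next, for any $A$ and $V$,
\begin{equation}\label{vacuum}
\nu(H(A,V+v))=0\qquad\text{if }v>\max(0,\max I).
\end{equation}
Indeed, $H(A,V+v)$ and $H(\1_{\{x<0\}}A,V+v)$ are bounded below by $v$, so they are insulators. The second agrees with the first on the left half-plane, and with a field-free Hamiltonian on the right half-plane. Thus \eqref{vacuum} follows from \eqref{glue}.

\subsection{Functions of finite range}

We say that $f$ \emph{has range $T$} if
\begin{equation}\label{cosine}
f(s^2)=\int_\R\varphi(t)\cos(ts)\,dt,\qquad s\in\R,
\end{equation}
for some real even $\varphi\in C_0^\infty(\R)$ supported in $[-T,T]$. Then $\|f\|_*<\infty$.

\begin{lemma}\label{lemJ}
The current has the following properties.
\begin{itemize}
\item[(a)] $|\cJ_f^H(a)|\le C\|f\|_*\sum_{q\in\Z^2}\|a\|_{L^\infty(D(q,1))}$, with an absolute constant $C$.
\item[(b)] $\cJ_f^H(\nabla\phi)=0$ for $\phi\in C_0^\infty(\R^2;\R)$.
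\item[(c)] $\cJ_f^H$ is invariant under gauge transformations, and changes sign when $A$ is replaced by $-A$.
\item[(d)] If $f$ has range $T$, and $(A,V)=(A',V')$ on the $(T+1)$-neighbourhood of $\supp a$, then $\cJ_f^H(a)=\cJ_f^{H'}(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{localtrace}. For (b), the operator
\[
X=i[H,\phi]f(H)=2\nabla\phi\cdot\Pi f(H)-i(\Delta\phi)f(H)
\]
is trace class. With $E_n=E_H([0,n])$ we have $E_nXE_n=i[HE_n,E_n\phi f(H)E_n]$, a commutator of a bounded operator with a trace class one. Hence $\tr X=\lim_n\tr(E_nXE_n)=0$. Since $\tr((\Delta\phi)f(H))$ is real, taking real parts gives (b).

Part (c) follows from (F2) of the Appendix, and from the fact that complex conjugation turns $-i\nabla-A$ into $-(-i\nabla+A)$. For (d), put $K=\supp a$. By cyclicity, $\tr(a\cdot\Pi f(H))=\tr(a\cdot\Pi f(H)\1_K)$. By Lemma~\ref{lemwave} and \eqref{cosine}, $f(H)\1_K=f(H')\1_K$. Since $A=A'$ on $K$, (d) follows.
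\end{proof}

Call $H(A,V)$ \emph{truncated} if $A$ and $V$ have compact support. Let $H$ be truncated and let $f$ have range $T$. If $\supp a$ is at distance more than $T+1$ from the supports of $A$ and $V$, then (d) and (c) give $\cJ_f^H(a)=\cJ_f^{-\Delta}(a)=0$. So $\cJ_f^H$ is a compactly supported distribution. It extends to all $a\in C^\infty(\R^2;\R^2)$, and (b)--(d) remain true for smooth $a$ and $\phi$ without support conditions.

The next lemma is the key step. It improves (d) by replacing the support of $a$ with the support of its curl.

\begin{lemma}\label{lemsurgery}
Let $f$ have range $T$, let $H$ and $H'$ be truncated, and let $a\in C^\infty(\R^2;\R^2)$. If $(A,V)=(A',V')$ on the $(T+5)$-neighbourhood of $S=\supp\curl a$, then $\cJ_f^H(a)=\cJ_f^{H'}(a)$.
\end{lemma}

\begin{proof}
The coefficients differ only on a bounded subset of $\{\dist(\cdot,S)\ge T+5\}$. Split this subset into finitely many measurable pieces of diameter at most $1$, and change $(A,V)$ into $(A',V')$ on one piece at a time. Each intermediate pair defines a truncated Hamiltonian. So we may assume that the coefficients differ on a single piece $Z$.

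Pick $q\in Z$. As $\curl a=0$ on the disc $D(q,T+5)$, there is a real $\phi\in C_0^\infty(\R^2)$ with $\nabla\phi=a$ on $D(q,T+4)$. The support of $a-\nabla\phi$ is then at distance at least $T+3$ from $Z$. By (b) and (d),
\[
\cJ_f^H(a)=\cJ_f^H(a-\nabla\phi)=\cJ_f^{H'}(a-\nabla\phi)=\cJ_f^{H'}(a).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{propM}}

We first construct $\cM_f^H$ when $f$ has range $T$. Given $\rho$, choose a smooth field $a$ with $\curl a=\rho$. Choose also a truncated Hamiltonian $H^\sharp$ whose coefficients equal those of $H$ on the $(T+5)$-neighbourhood of $\supp\rho$. Define
\[
\cM_f^H(\rho)=\cJ_f^{H^\sharp}(a).
\]
This does not depend on $a$, by Lemma~\ref{lemJ}(b), nor on $H^\sharp$, by Lemma~\ref{lemsurgery}. It is therefore linear in $\rho$. It satisfies (i) by Lemma~\ref{lemJ}(d), and (iii) by Lemma~\ref{lemJ}(c).

Let $\supp\rho\subset D(p,1)$. We may cut off the coefficients to $D(p,T+6)$ and take $a=(0,\int_{-\infty}^x\rho(s,y)\,ds)$. This field is bounded by $2\|\rho\|_\infty$ and supported in a horizontal strip of width $2$, and only its values in $D(p,T+8)$ matter. So Lemma~\ref{lemJ}(a) gives
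\begin{equation}\label{Mbound}
|\cM_f^H(\rho)|\le C(1+T)\|f\|_*\|\rho\|_\infty .
\end{equation}
We also have
\begin{equation}\label{Mlocal}
\cM_f^H(\rho)=\cM_f^{H'}(\rho)\qquad\text{if $H$ and $H'$ agree on }D=D(p,T+7).
\end{equation}
Indeed, by (F2) there is a compactly supported real $\phi\in H^1(\R^2)$ with $A'=A+\nabla\phi$ on $D(p,T+6)$. As truncations of $H$ and $H'$ we may take $H(\1_DA,\1_DV)$ and $H(\1_DA+\nabla\phi,\1_DV)$, which are gauge equivalent.

Now let $f\in C_0^\infty(\R;\R)$. Then \eqref{cosine} holds with a real even Schwartz function $\varphi$. Fix a real even $\zeta\in C_0^\infty(]-1,1[)$ equal to $1$ on $[-\frac12,\frac12]$. Put $\zeta_0=\zeta$ and $\zeta_j(t)=\zeta(2^{-j}t)-\zeta(2^{1-j}t)$ for $j\ge1$. Let $f_j$ be given by \eqref{cosine} with $\zeta_j\varphi$ in place of $\varphi$. It has range $2^j$, and for every $m$
\[
\|f_j\|_*\le\|(1-\partial_t^2)^3(\zeta_j\varphi)\|_{L^1}\le C_{f,m}2^{-j(m+1)} .
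\]
Moreover $f=\sum_jf_j$ on $[0,\infty[$, with convergence in $\|\cdot\|_*$. Define $\cM_f^H=\sum_j\cM_{f_j}^H$. By \eqref{Mbound} and a partition of unity the series converges, and the first bound in (ii) holds. Properties (i) and (iii) pass to the sum. If $H$ and $H'$ agree on $D(p,R)$, the terms with $2^j+7\le R$ are the same for both, by \eqref{Mlocal}. The others contribute at most
\[
C_{f,m}\|\rho\|_\infty\sum_{j\ge0:\ 2^j>R-7}2^{-jm}\le C'_{f,m}\|\rho\|_\infty R^{-m}.
\]
This proves (ii).\qed

\section{Exact quantization in narrow channels}\label{secchannel}

In this section $E=E_H(I)$.

\subsection{Decay inside an insulating disc}

\begin{lemma}\label{lemdecay}
Let $\dist(I,\sigma(\tilde H))\ge\delta>0$. There are $C,\kappa>0$, depending only on $I$ and $\delta$, such that
\begin{equation}\label{decay}
\|\1_{D(p,2)}E\|_1+\|\1_{D(p,2)}\Pi E\|_1\le Ce^{-\kappa R}
\end{equation}
whenever $H$ agrees with $\tilde H$ on $D(p,R)$, $R\ge0$. If $\tilde H=H_b$, the right side can be replaced by $C_\varepsilon e^{-(|b|/4-\varepsilon)R^2}$ for any $\varepsilon>0$.
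\end{lemma}

\begin{proof}
By \eqref{localtrace} we may assume $R\ge10$, and by \eqref{factor} it suffices to estimate $\|\1_{D(p,3)}E\|_1$. After a gauge transformation of $\tilde H$, the coefficients of $H$ and $\tilde H$ coincide on $D(p,R-1)$. Take $\eta\in C_0^\infty(D(p,R-1))$ equal to $1$ on $D(p,R-2)$, with first and second derivatives bounded independently of $R$. The operator $Y=[H,\eta]E$ satisfies $\1_{D(p,R-2)}Y=0$. Covering the annulus by $O(R)$ unit discs, we get $\|Y\|_1\le CR$ from \eqref{localtrace}.

Let $\mathcal C$ be the positively oriented curve $\{z\in\mathbb C:\dist(z,I)=\delta/2\}$. For $z\in\mathcal C$, let $F(z)$ be the function $\1_I(\lambda)(\lambda-z)^{-1}$ of $H$. By (F4), $(\tilde H-z)\eta F(z)=\eta E+YF(z)$. Multiply by $(\tilde H-z)^{-1}$, which is analytic inside $\mathcal C$, and integrate:
\[
-2\pi i\,\eta E=\oint_{\mathcal C}(\tilde H-z)^{-1}YF(z)\,dz .
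\]
Therefore
\begin{equation}\label{sylvester}
\|\1_{D(p,3)}E\|_1\le CR\,\sup_{z\in\mathcal C}\big\|\1_{D(p,3)}(\tilde H-z)^{-1}\1_{\R^2\setminus D(p,R-2)}\big\| .
\end{equation}
The last norm is gauge invariant.

In general we bound it by the Combes--Thomas argument \cite{CT}. Take a smooth real $\omega$ equal to $0$ on $D(p,R/2)$ and to $R$ outside $D(p,3R/4)$, with $|\nabla\omega|+|\Delta\omega|\le C$. Then $e^{-\kappa\omega}\tilde He^{\kappa\omega}=\tilde H+W$, where
\[
W=-2i\kappa\nabla\omega\cdot\tilde\Pi-\kappa\Delta\omega-\kappa^2|\nabla\omega|^2 .
\]
For $\kappa$ small in terms of $I$ and $\delta$, we have $\|W(\tilde H-z)^{-1}\|\le\frac12$ on $\mathcal C$. Hence $\|e^{-\kappa\omega}(\tilde H-z)^{-1}e^{\kappa\omega}\|\le4/\delta$, and the norm in \eqref{sylvester} is at most $4\delta^{-1}e^{-\kappa R}$. Halving $\kappa$ gives \eqref{decay}.

The kernel of $(H_b-z)^{-1}$ at two points at distance $r$ has modulus
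\[
\frac1{4\pi}e^{-|b|r^2/4}\,\big|\Gamma(\alpha)\,U(\alpha,1,|b|r^2/2)\big|,\qquad\alpha=\frac12-\frac z{2|b|},
\]
where $U$ is the confluent hypergeometric function \cite{DMM}. As $\tau\to+\infty$, $U(\alpha,1,\tau)\sim\tau^{-\alpha}$ locally uniformly in $\alpha$ \cite[\S13.7]{NIST}. So the kernel is at most $Cr^Ce^{-|b|r^2/4}$ for $r\ge1$ and $z\in\mathcal C$. Bounding the norm in \eqref{sylvester} by the Hilbert--Schmidt norm gives the second assertion.
\end{proof}

\subsection{Integrality}

The index argument in the next lemma follows \cite{SBKR,EG,KS}.

\begin{lemma}\label{lemindex}
Under the hypotheses of Theorem~\ref{thmchannel}, with $c_0=1/\kappa$, we have $JE\in\T_1$ and $\sigma_e(H)=\nu(H_-)-\nu(H_+)\in\Z$.
\end{lemma}

\begin{proof}
The discs $D((l,0),2)$, $l\in\Z$, cover the strip $\{|y|\le1\}$. Under \eqref{logcond} or \eqref{sqrtcond}, the bounds of Lemma~\ref{lemdecay} for these discs are $O(|l|^{-1-\varepsilon})$ for some $\varepsilon>0$. Hence $\1_{\{|y|\le1\}}E$ and $JE$ are trace class. The value of $\sigma_e(H)$ follows from \eqref{limit} and \eqref{main}.

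The function $u=e^{2\pi ig}-1$ is smooth and vanishes outside $I$. Write $u(\lambda)=\int\hat u(s)e^{is\lambda}ds$, and let $\mathcal U=1+u(H)$, a unitary operator. Duhamel's formula gives
\begin{equation}\label{duhamel}
[\mathcal U,\chi]E=\int_\R\hat u(s)\int_0^se^{itH}JE\,e^{i(s-t)H}\,dt\,ds\in\T_1 .
\end{equation}
The same holds for $\mathcal U^*$, so taking adjoints, $E[\mathcal U,\chi]\in\T_1$. Since $(1-E)[\mathcal U,\chi](1-E)=0$,
\[
[\mathcal U,\chi]=[\mathcal U,\chi]E+E[\mathcal U,\chi](1-E)\in\T_1 .
\]
After multiplication by $\mathcal U^*$ the second term has trace zero. So \eqref{duhamel} yields
\[
\tr\big([\mathcal U,\chi]\mathcal U^*\big)=-i\tr\big(Ju'(H)\mathcal U^*\big)=2\pi\tr\big(Jg'(H)\big)=-\sigma_e(H).
\]
Let $P=\1_{\{y>0\}}$. The function $P-\chi$ is supported in the strip, so $(P-\chi)E$ and $E(P-\chi)$ are trace class. Hence $[\mathcal U,P-\chi]\mathcal U^*$ is trace class, with trace zero by cyclicity. We conclude that $\tr(\mathcal UP\mathcal U^*-P)=-\sigma_e(H)$. A trace class difference of two orthogonal projections has integer trace \cite{ASS}.
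\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdiscs}(i)]
Let $\tilde H=H(A,V)$ be an insulator, and let $v$ be as in \eqref{vacuum}. Apply Lemma~\ref{lemindex} to $H=H(A,V+v\1_{\{x>0\}})$, with $H_-=\tilde H$ and $H_+=\tilde H+v$; here $w(x)\ge|x|$. We get $\nu(\tilde H)=\sigma_e(H)\in\Z$. The admissible functions $g$ form a convex set, on which $\sigma_e(H)$ is affine and integer-valued. It is therefore constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thmchannel}}

We now know that $JE\in\T_1$ and that $\sigma_e(H)=N$ for every admissible $g$. Let $K=EJE$, a self-adjoint trace class operator, and consider the finite real measure
\[
\mu(\Omega)=2\pi\tr(JE_H(\Omega))=2\pi\tr(KE_H(\Omega)),\qquad\Omega\subset I .
\]
It has no atoms, since $E_H(\{\lambda\})[H,\chi]E_H(\{\lambda\})=0$. Moreover $\int(-g')\,d\mu=N$, and $-g'$ can be any non negative test function of integral one supported in $I$. This proves \eqref{borel}.

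For the multiplicity we use an argument of Putnam--Kato type. Suppose that the absolutely continuous multiplicity is at most $M<\infty$ on a Borel set $\Omega\subset I$ with $|\Omega|>0$. After removing a null set, $\Ran E_H(\Omega)$ lies in the absolutely continuous subspace. We identify it with $\bigoplus_{j=1}^ML^2(\Omega_j,d\lambda)$, where $\Omega_j\subset\Omega$ and $H$ acts as multiplication by $\lambda$. Let $\psi_j$ be the function $1$ in the $j$-th summand, and put $\psi_j(t)=e^{-itH}\psi_j$. By Plancherel's theorem,
\[
\sum_{j=1}^M\int_\R|\langle\phi,\psi_j(t)\rangle|^2dt=2\pi\|E_H(\Omega)\phi\|^2,\qquad\phi\in L^2(\R^2).
\]
Expanding $K$ in its eigenvectors, we obtain, with absolutely convergent integrals,
\[
\sum_{j=1}^M\int_\R\langle\psi_j(t),K\psi_j(t)\rangle\,dt=\mu(\Omega)=N|\Omega| .
\]
The $j$-th integrand is the derivative of $\langle\psi_j(t),\chi\psi_j(t)\rangle$, which takes values in $[0,|\Omega|]$. So each integral has modulus at most $|\Omega|$, and $|N|\le M$.\qed

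\section{Spectral properties of the bulk Hamiltonians}\label{secbulk}

\subsection{Constant fields}

\begin{proof}[Proof of Theorem~\ref{thmdiscs}(iii)]
By Proposition~\ref{propM}(iii) we may assume $b>0$. Let $H=H_b+v\1_{\{x>0\}}$, with $v$ as in \eqref{vacuum}. By \eqref{main} and \eqref{vacuum},
\[
\nu(H_b)=\lim_{X\to\infty}\sigma_e(H;a_{-X,X}).
\]
The Fourier transform in $y$ decomposes $H$ into the operators $-\partial_x^2+(k-bx)^2+v\1_{\{x>0\}}$, $k\in\R$. In the variable $t=x-k/b$ they read
\[
-\partial_t^2+b^2t^2+v\1_{\{t>-k/b\}} .
\]
Let $\lambda_j(k)\in[\Lambda_j,\Lambda_j+v]$, $j\ge0$, be their eigenvalues, which are simple and analytic in $k$. Let $\varphi_j(t,k)$ be real normalized eigenfunctions. Only the finitely many $j$ with $\Lambda_j\le\max I$ contribute below.

We need three facts. First, the Feynman--Hellmann formula in the variable $x$ gives
\begin{equation}\label{FH}
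\lambda_j'(k)=-\int2bt\,\varphi_j(t,k)^2dt .
\end{equation}
Second, $t^2$ is relatively bounded with respect to the harmonic oscillator, so
\begin{equation}\label{moment}
\sup_k\int t^4\varphi_j(t,k)^2dt<\infty .
\end{equation}
Third, the step potential converges strongly to $0$ as $k\to-\infty$ and to $v$ as $k\to+\infty$. The oscillator has compact resolvent, so the resolvents converge in norm. Thus $\lambda_j(-\infty)=\Lambda_j$ and $\lambda_j(+\infty)=\Lambda_j+v$. In both limits $\varphi_j(\cdot,k)^2\to h_j^2$ in $L^1$, where $h_j$ is the $j$-th normalized eigenfunction of the oscillator.

We have $g'(H)=\sum_jU_j\,g'(\lambda_j)\,U_j^*$, where $U_j:L^2(\R)\to L^2(\R^2)$ has kernel $(2\pi)^{-1/2}e^{iky}\varphi_j(x-k/b,k)$. The kernel of $\Pi_2U_j$ has the extra factor $k-bx$. By \eqref{moment}, $\1_QU_j$ and $\1_Q\Pi_2U_j$ are Hilbert--Schmidt for every bounded rectangle $Q$. The trace is then the integral of the product of the kernels. With $\theta$ as in \eqref{segment}, we find
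\[
\sigma_e(H;a_{-X,X})=\sum_j\int dk\,g'(\lambda_j(k))\int dt\;\theta(t+k/b)\,2bt\,\varphi_j(t,k)^2 .
\]
If $\theta(t+k/b)$ is replaced by $\theta(k/b)$, then by \eqref{FH} the $j$-th term becomes
\[
-\int\theta(k/b)\frac d{dk}g(\lambda_j(k))\,dk=\int\theta'(s)g(\lambda_j(bs))\,ds .
\]
As $X\to\infty$ this tends to $g(\Lambda_j)-g(\Lambda_j+v)=g(\Lambda_j)$.

The remainder in the $j$-th term is $r_j(X)-r_j(-X)$, where
\[
r_j(X)=2b^2\int ds\,g'\big(\lambda_j(b(s-X))\big)\int dt\,\big(\chi(s+t)-\chi(s)\big)\,t\,\varphi_j(t,b(s-X))^2 .
\]
The inner integrand vanishes unless $|t|\ge|s|-\frac14$. By \eqref{moment}, the inner integral is $O((1+|s|)^{-3})$ uniformly in $X$, and it converges for each $s$ as $X\to\pm\infty$. We apply dominated convergence and use $\int(\chi(s+t)-\chi(s))\,ds=t$. This gives $r_j(-\infty)=0$, because $g'(\Lambda_j+v)=0$, and
\[
r_j(+\infty)=2b^2g'(\Lambda_j)\int t^2h_j(t)^2dt=\Lambda_jg'(\Lambda_j).
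\]
Summing over $j$ proves \eqref{landau}.
\end{proof}

\subsection{Fields lying between two constants}

Every bounded field $B$ has a continuous potential in $H^1_{\rm loc}$, namely $A=(-\partial_y\Phi,\partial_x\Phi)$ where $\Delta\Phi=B$. By (F2) we may work in this gauge.

\begin{proof}[Proof of Theorem~\ref{thmpinch}]
By complex conjugation we may assume $s=1$. For $u\in C_0^\infty(\R^2)$, integration by parts gives
\[
\|(\Pi_1\pm i\Pi_2)u\|^2=\|\Pi u\|^2\mp\langle u,Bu\rangle .
\]
Since $B$ is bounded, the closures $L_\pm$ of $\Pi_1\pm i\Pi_2$ are both defined on the form domain of $\tilde H$, and $L_\pm^*L_\pm=\tilde H\mp B$.

We check that $L_+^*=L_-$. Clearly $L_-\subset L_+^*$. Smooth cut-offs show that compactly supported functions are dense in $\Dom L_+^*$ for the graph norm. Such a function $u$ satisfies $(\partial_x-i\partial_y)u\in L^2$, because $A$ is locally bounded. So it belongs to $H^1$, and hence to $\Dom L_-$.

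It follows that the operators
\[
S=L_+^*L_+=\tilde H-B\qquad\text{and}\qquad S+2B=L_+L_+^*
\]
have the same spectrum in $]0,\infty[$. We combine this with an elementary fact. If $S$ has no spectrum in a non empty interval $]\alpha,\beta[$, and $c_1\le W\le c_2$, then $S+W$ has no spectrum in $]\alpha+c_2,\beta+c_1[$. This holds because $\|W-\frac{c_1+c_2}2\|\le\frac{c_2-c_1}2$.

We claim that $S$ has no spectrum in $\Gamma_n=\,]2(n-1)\ub,2n\lb[$ for $n\ge1$. For $n=1$ this follows from $S+2B\ge2\lb$. Assume it for $n$. If $\Gamma_n$ is empty, so is $\Gamma_{n+1}$. Otherwise the fact above shows that $S+2B$ has no spectrum in $\Gamma_{n+1}$, and then neither has $S$. This proves the claim. Applying the same fact to $\tilde H=S+B$ gives $\sigma(\tilde H)\cap\G_n(\lb,\ub)=\emptyset$ for $n\ge1$. For $n=0$ we use $S\ge0$.

Now let $I\subset\G_n(\lb,\ub)$. The field equal to $B$ for $x<0$ and to $\lb$ for $x>0$ obeys the same bounds, so it defines an insulator. By \eqref{glue}, $\nu(\tilde H)=\nu(H_{\lb})$. Since $I\subset\G_n(\lb,\lb)$, formula \eqref{landau} gives $\nu(H_{\lb})=n$.
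\end{proof}

\section{Optimality of the channel width}\label{secsharp}

We prove Theorem~\ref{thmsharp} by placing a sparse sequence of identical radial defects just outside the channel.

\begin{lemma}\label{lemdefect}
In each case of Theorem~\ref{thmsharp} there is a Hamiltonian $H_1$ with bounded radial $B$ and $V$, which agrees with $H_\pm$ outside a disc $\{r\le r_0\}$ and has the following property. It has a normalized eigenfunction $\psi$, with eigenvalue $\lambda$ satisfying $g'(\lambda)\neq0$, such that $|\psi|$ is radial and, as $r\to\infty$,
\[
\log|\psi|=-\tfrac b4r^2+O(\log r)\ \text{ in case {\rm(i)}},\qquad
\log|\psi|=-\sqrt{v-\lambda}\,r+O(\log r)\ \text{ in case {\rm(ii)}}.
\]
In case {\rm(i)}, $V=0$.
\end{lemma}

\begin{proof}
(i) Let the field be $b'>\max I$ for $r<r_0$ and $b$ for $r>r_0$, in the rotationally symmetric gauge. By Corollary~\ref{cordiscs}, $\sigma_e(H_1;a_{0,2r_0})=-n+O(r_0^{-1})$. So $g'(H_1)\ne0$ for large $r_0$. Summing \eqref{decay} over $p\in\Z^2$ shows that $E_{H_1}(I)$ has finite rank. Hence there is an eigenvalue $\lambda$ with $g'(\lambda)\ne0$, and an eigenfunction of the form $e^{il\vartheta}u(r)$ in polar coordinates. For $r>r_0$,
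\[
-u''-\frac{u'}r+\Big(\frac\alpha r-\frac{br}2\Big)^2u=\lambda u
\]
with a real constant $\alpha$. The solutions which are square integrable at infinity are the multiples of $r^{-1}W_{\beta,\alpha/2}(br^2/2)$, where $\beta=\frac\lambda{2b}+\frac\alpha2$. The multiple is not zero, by uniqueness for the radial equation. The Whittaker function satisfies $W_{\beta,\alpha/2}(\tau)\sim\tau^\beta e^{-\tau/2}$ \cite[\S13.14]{NIST}, which gives the asymptotics.

(ii) Take $H_1=-\Delta+v\1_{\{r>r_0\}}$. Its lowest eigenvalue is continuous in $r_0$, and tends to $v$ as $r_0\to0$ and to $0$ as $r_0\to\infty$. So we can arrange $g'(\lambda)\ne0$. For $r>r_0$ the ground state is a non zero multiple of the Bessel function $K_0(\sqrt{v-\lambda}\,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsharp}]
Put $\gamma=c/4$ in case (i) and $\gamma=\sqrt{1-\lambda/v}$ in case (ii). Choose $\varepsilon>0$ with $(1+\varepsilon)\gamma<1$, and set
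\[
x_j=j^{1+\varepsilon},\qquad q_j=(x_j,\ \ell(2x_j)+r_0),\qquad R_j=j^\varepsilon/3 .
\]
We use only indices $j\ge j_0$, with $j_0$ so large that $R_j>r_0+4$ and the discs $D_j=D(q_j,R_j)$ are disjoint. Let $H$ have on $D_j$ the fields $B$ and $V$ of $H_1$ translated by $q_j$, and elsewhere those of $H_\pm$.

Consider the distance from $(x,0)$ to $D(q_j,r_0)$. It is at least $\ell(2x_j)\ge\ell(|x|)$ if $1\le|x|\le2x_j$, and at least $|x|/2-r_0$ if $|x|>2x_j$. So $w(x)\ge\ell(|x|)$ for large $|x|$.

We translate $\psi$ to $q_j$, cut it off smoothly between the radii $R_j-2$ and $R_j-1$, and change the gauge. By (F2)--(F4) and \eqref{caccioppoli}, this gives $\psi_j\in\Dom H$ supported in $D_j$, with
\[
\|\psi_j\|\le1,\qquad|\psi_j|=|\psi(\cdot-q_j)|\ \text{ on }D(q_j,R_j-2),\qquad\|(H-\lambda)\psi_j\|=O(j^{-2}).
\]
The operator $J(H+1)^{-1}$ is bounded, and $(\lambda'+1)|g'(\lambda')-g'(\lambda)|\le C|\lambda'-\lambda|$ for $\lambda'\ge0$. Therefore
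\begin{equation}\label{quasi}
\|Jg'(H)\psi_j-g'(\lambda)J\psi_j\|=O(j^{-2}).
\end{equation}

Next we bound $\|J\psi_j\|$ from below. Choose $y_0$ with $\chi'(y_0)>0$, and let $Q_j=[x_j,x_j+1]\times[-1,y_0]$. Points of $Q_j$ are at distance $\ell(2x_j)+O(1)$ from $q_j$. By Lemma~\ref{lemdefect}, $|\psi_j|=x_j^{-\gamma+o(1)}$ uniformly on $Q_j$. Integrating the identity
\[
\operatorname{Im}\big(\overline{\psi_j}\,J\psi_j\big)=-\partial_y\big(\chi'|\psi_j|^2\big)
\]
over $Q_j$, we get
\[
\chi'(y_0)\inf_{Q_j}|\psi_j|^2\le|Q_j|^{1/2}\,\|J\psi_j\|\,\sup_{Q_j}|\psi_j| .
\]
Thus $\|J\psi_j\|\ge j^{-(1+\varepsilon)\gamma+o(1)}$, and $\sum_j\|J\psi_j\|=\infty$.

For large $j$ put $e_j=J\psi_j/\|J\psi_j\|$. Both $(e_j)$ and $(\psi_j)$ are orthogonal families in the unit ball, because the discs $D_j$ are disjoint. By \eqref{quasi},
\[
\|Jg'(H)\|_1\ge\sum_j|\langle e_j,Jg'(H)\psi_j\rangle|\ge|g'(\lambda)|\sum_j\|J\psi_j\|-C=\infty .\qedhere
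\]
\end{proof}

\section{Appendix: trace estimates and finite propagation speed}

We use the following standard facts about $H=H(A,V)$.
\begin{itemize}
\item[(F1)] $C_0^\infty(\R^2)$ is a form core, and $|e^{-tH}u|\le e^{t\Delta}|u|$ \cite{Si,LS}. Consequently $\|\phi(H+1)^{-1}\|_2\le\|\phi(-\Delta+1)^{-1}\|_2\le C\|\phi\|_{L^2}$.
\item[(F2)] If $\phi\in H^1_{\rm loc}$ is real, conjugation by $e^{i\phi}$ turns the operators $\Pi$ and $H$ for $A$ into those for $A+\nabla\phi$. A curl-free $L^2_{\rm loc}$ field on a disc or on $\R^2$ is the gradient of a function in $H^1_{\rm loc}$ \cite{L}. Hence, if $H$ and $H'$ agree on $D(p,R)$, a cut-off gives a compactly supported real $\phi\in H^1(\R^2)$ with $A'=A+\nabla\phi$ on $D(p,R-1)$.
\item[(F3)] If $\phi$ is smooth, and bounded together with its first and second derivatives, then $\phi\Dom H\subset\Dom H$ and $i[H,\phi]=2\nabla\phi\cdot\Pi-i\Delta\phi$.
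\item[(F4)] If $(A,V)=(A',V')$ on the support of $u\in\Dom H$, then $u\in\Dom H'$ and $H'u=Hu$.
\end{itemize}
The last two follow by testing the form against $C_0^\infty(\R^2)$. Below we write $\1_r=\1_{D(p,r)}$ and $G=(H+1)^{-1}$.

\begin{lemma}\label{lemtrace}
Let $X$ and $HX$ be bounded operators. For $r\ge1$ and $q=1,2$,
\begin{equation}\label{factor}
\|\1_r\Pi X\|_q\le C\big(\|\1_{r+1}X\|_q+\|\1_{r+1}HX\|_q\big).
\end{equation}
Moreover,
\begin{equation}\label{localtrace}
\|\1_rG^2\|_1+\|\1_r\Pi G^3\|_1\le C_r .
\end{equation}
The constants do not depend on $p$, $A$ or $V$.
\end{lemma}

\begin{proof}
Take a real $\phi\in C_0^\infty(D(p,r+1))$ equal to $1$ on $D(p,r)$. For $u\in\Dom H$, the localization formula gives
\[
\|\Pi\phi u\|^2\le\operatorname{Re}\langle\phi u,\phi Hu\rangle+\||\nabla\phi|u\|^2 .
\]
Hence
\begin{equation}\label{caccioppoli}
\|\1_r\Pi u\|^2\le C\big(\|\1_{r+1}u\|^2+\|\1_{r+1}Hu\|^2\big).
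\end{equation}
The map $(\1_{r+1}u,\1_{r+1}Hu)\mapsto\1_r\Pi u$ is thus well defined and bounded, and it extends to $L^2\oplus L^2$. So $\1_r\Pi=S_1\1_{r+1}+S_2\1_{r+1}H$ on $\Dom H$, with $\|S_1\|,\|S_2\|\le C$. This proves \eqref{factor}.

By (F1) and \eqref{factor}, $\|[H,\phi]G^2\|_2\le C_r$. Therefore
\[
\phi G^2=(G\1_{r+1})\big(\phi G+[H,\phi]G^2\big)
\]
is a product of two Hilbert--Schmidt operators, which bounds $\|\1_rG^2\|_1$. Applying \eqref{factor} with $X=G^3$ and $q=1$ completes the proof.
\end{proof}

\begin{lemma}\label{lemwave}
Let $K$ be compact, and let $(A,V)=(A',V')$ on the $(T+1)$-neighbourhood of $K$. Then $\cos(t\sqrt H)\1_K=\cos(t\sqrt{H'})\1_K$ for $|t|\le T$.
\end{lemma}

\begin{proof}
By (F1), $|\langle u_1,e^{-tH}u_2\rangle|\le e^{-d^2/4t}\|u_1\|\|u_2\|$ when the supports of $u_1$ and $u_2$ are at distance $d$. For a non negative self-adjoint operator, this Davies--Gaffney estimate implies that $\cos(t\sqrt H)$ enlarges supports by at most $|t|$ \cite[Theorem~3.4]{CS}.

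Let $u\in\Dom H$ be supported in the $\frac12$-neighbourhood of $K$. By (F4), for $|t|\le T$ the function $u(t)=\cos(t\sqrt H)u$ solves $\ddot u=-H'u$ with $u(0)=u$ and $\dot u(0)=0$. By uniqueness it equals $\cos(t\sqrt{H'})u$. By (F3), such functions $u$ approximate every element of $L^2(K)$.
\end{proof}

\end{document}
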